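\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\divr}{div}

\title[Global uniqueness from one plane wave]{One plane wave determines a nearly constant sound speed among all bounded sound speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

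\begin{abstract}
We consider the fixed angle inverse scattering problem for a sound speed in dimensions $n\ge2$. We show that every smooth sound speed in a fixed neighbourhood of the constant one is determined by a single plane wave among all bounded measurable sound speeds. Nothing is assumed about the size, the regularity or the rays of the second speed. A finite observation time is enough for uniqueness, and the measurement for all times gives a stability estimate whose constant depends only on the dimension. For nontrapping speeds of any size that produce a single arrival, we obtain uniqueness once finitely many moments are known. The proofs use a relative energy, which compares the rough wave with the smooth one behind the first arrival surface of the rough wave.

\medskip
\noindent{\bf Keywords:} Inverse scattering, wave equation, single measurement, relative energy, weak--strong uniqueness.

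\noindent{\bf 2020 Mathematics Subject Classification:} 35R30, 35L05, 35P25.
\end{abstract}

\maketitle

\section{Introduction and main results}

A plane wave is sent into an unknown medium, and the response is recorded on a surrounding surface. The fixed angle inverse scattering problem asks whether this one experiment determines the sound speed. The problem is formally determined, since the data and the unknown depend on the same number of variables, and it is open in general.

Let $n\ge2$, write $x=(y,z)\in\R^{n-1}\times\R$, and let $\Omega=\{|x|<1\}$. For $M\ge1$ let $\cS_M$ be the set of measurable functions $\eta$ on $\R^n$ with
\[
M^{-1}\le\eta\le M,\qquad \eta=1\ \text{ outside }\Omega,
\]
and put $\cS=\bigcup_M\cS_M$. The physical speed is $\eta^{-1/2}$, but following \cite{MPS23} we call $\eta$ the sound speed. For $\eta\in\cS$ the problem
\begin{equation}\label{eq:wave}
(\eta\,\p_t^2-\Delta)U=0\ \text{ in }\R^{n+1},\qquad U|_{\{t<-1\}}=U_0:=(t-z)_+,
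\end{equation}
has a unique solution in $C(\R;H^1_{\rm loc})\cap C^1(\R;L^2_{\rm loc})$. For $T\le\infty$ the measurement is
\[
\cA_T(\eta)=U|_{\p\Omega\times(-\infty,T)}.
\]
The incident wave $\delta(t-z)$ produces the solution $\p_t^2U$, so it gives equivalent data. Our main result is the following.

\begin{Theorem}\label{thm:main}
There are $m\in\mathbb N$ and $\eps>0$, depending only on $n$, with the following property. Let $\eta_1\in\cS$ be smooth with $\norm{\eta_1-1}_{C^m}\le\eps$. For every $M\ge1$ there is $T=T(n,M)<\infty$ such that
\[
\eta_2\in\cS_M,\quad \cA_T(\eta_2)=\cA_T(\eta_1)\qquad\Longrightarrow\qquad\eta_2=\eta_1\ \text{ a.e.}
\]
In particular, $\cA_\infty(\eta_1)$ determines $\eta_1$ among all of $\cS$.
\end{Theorem}

The number $\eps$ does not depend on $M$. The speed $\eta_2$ may have any contrast, it may be discontinuous everywhere, and it may produce caustics or trap waves.

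To state the stability estimate, let $B=\{|x|<2\}$ and $\cO=B\setminus\ol\Omega$, and define the first arrival time
\[
\tau(x)=\inf\{t:(x,t)\in\supp U\}.
\]
By uniqueness for the exterior Dirichlet problem, $\cA_T(\eta)$ determines $U$ outside $\Omega$ for $t<T$. Hence $\cA_\infty(\eta)$ determines both $U$ and $\tau$ over $\cO$. We write $U_j,\tau_j$ for the objects associated with $\eta_j$.

\begin{Theorem}\label{thm:stab}
Let $\eta_1$ be as in Theorem \ref{thm:main}. There is $C=C(n)$ such that for every $\eta_2\in\cS$,
\[
\norm{\sqrt{\eta_2}-\sqrt{\eta_1}}_{L^2(\Omega)}^2\le C\big(\norm{U_2-U_1}_{H^1(\cO\times\R)}^2+\norm{\tau_2-\tau_1}_{L^1(\cO)}\big).
\]
\end{Theorem}

The method also applies when $\eta_1$ is far from constant. We say that a smooth $\eta\in\cS$ has a \emph{single arrival} if $\tau$ is smooth on $\ol B$, the wave $U$ is smooth on the closed set $\{x\in\ol B,\ t\ge\tau(x)\}$, and the amplitude $a(x)=\p_tU(x,\tau(x)+0)$ is positive. This is the situation of geometrical optics when the incident rays neither cross nor focus near $\ol B$. We call $\eta$ \emph{nontrapping} if every geodesic of $\eta\,dx^2$ leaves $B$.

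\begin{Theorem}\label{thm:large}
Let $\eta_1\in\cS$ be smooth and nontrapping with a single arrival, and let $M\ge1$. There is $C>0$ such that every $\eta_2\in\cS_M$ with $\cA_\infty(\eta_2)=\cA_\infty(\eta_1)$ satisfies
\begin{equation}\label{eq:large}
\norm{\eta_2-\eta_1}_{L^2(\R^n)}\le C\norm{\eta_2-\eta_1}_{H^{-1}(\R^n)}.
\end{equation}
Consequently there are $K\in\mathbb N$ and $c>0$, depending on $\eta_1$ and $M$, such that any such $\eta_2$ equals $\eta_1$ if one of the following holds:
\begin{itemize}
\item[(i)] $\int(\eta_2-\eta_1)x^\alpha\,dx=0$ for $|\alpha|\le K$;
\item[(ii)] the set $\{\eta_2\ne\eta_1\}$ has measure less than $c$.
\end{itemize}
\end{Theorem}

There are three closely related earlier results.
\begin{itemize}
\item Romanov \cite{Ro02} (see also \cite{Ro99}) proved uniqueness and stability when \emph{both} speeds are close to $1$ in a $C^k$ norm.
\item Ma, Potenciano-Machado and Salo \cite{MPS23} proved a H\"older estimate in weak data norms when $\eta_1=1$ and $\eta_2$ is close to $1$ in a high Sobolev norm. They raised the question of a nonconstant reference speed.
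\item Oksanen, Rakesh and Salo \cite{ORS24} proved that $\eta_1=1$ is determined among all smooth speeds.
\end{itemize}
None of these identifies a nonconstant speed among all smooth speeds. Combining them by compactness can only give a neighbourhood of $1$ which depends on a priori bounds for the derivatives of $\eta_2$. Theorem \ref{thm:main} gives one neighbourhood which works against every bounded measurable speed. Theorem \ref{thm:stab} appears to be new even for $\eta_1=1$.

More is known when several waves are used. The preprint \cite{ORS25} treats general speeds under geometric conditions, using finitely many plane waves and their complementary solutions. For the operator $\p_t^2-\Delta+q(x)$, two opposite plane waves determine $q$ \cite{RS20a,RS20b}, and one wave gives generic local uniqueness \cite{St92}.

\begin{Remark}
We do not settle the fixed angle problem for two arbitrary speeds. In particular, we do not know whether the additional conditions in Theorem \ref{thm:large} can be dropped.
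\end{Remark}

We now explain the method. The usual approach compares two progressing wave expansions. This is not possible here, because $U_2$ has no expansion. We only use that $U_2$ has locally finite energy, together with the following facts.

\begin{Proposition}\label{prop:arrival}
Let $\eta\in\cS$. Then $\tau$ is Lipschitz continuous, $\tau\ge\min(z,-1)$, $\tau=z$ for $z\le-1$, and
\begin{equation}\label{eq:subsol}
|\nabla\tau|^2\le\eta\quad\text{a.e.}
\end{equation}
Moreover, $T^{-1}\int_1^T\int_B|\nabla_{x,t}(U-U_0)|^2\,dx\,dt\to0$ as $T\to\infty$.
\end{Proposition}

It follows that $\tau\ge-2$ on $B$. Since $\cO$ is connected and $|\nabla\tau|\le1$ there, we also have $|\tau|\le10$ on $\cO$, for every $\eta\in\cS$.

The wave $U_1$ is smooth behind its front, and we continue it across the front. Set $N=2n+3$.

\begin{Proposition}\label{prop:ref}
{\rm(a)} There is $m=m(n)$ such that for each $\beta\in(0,1)$ the following holds with some $\eps=\eps(n,\beta)>0$. If $\eta\in\cS$ is smooth and $\norm{\eta-1}_{C^m}\le\eps$, then $\tau$ is smooth on $\ol B$, $|\nabla\tau|^2=\eta$ there, and $\norm{\tau-z}_{C^1(\ol B)}\le\beta$. Moreover, there is $\Psi\in C^{N+1}(\ol B\times[-3,\infty))$ with
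\begin{equation}\label{eq:Psi}
U(x,t)=\Psi\big(x,\max(t,\tau(x))\big),\qquad\Psi(x,\tau(x))=0,
\end{equation}
such that $V=\Psi-(t-z)$ satisfies
\begin{equation}\label{eq:small}
\norm{V}_{C^4(\ol B\times[-3,3])}+\sum_{j=1}^N\Big(\int_{-3}^\infty(1+t^2)\norm{\p_t^jV(t)}_{C^1(\ol B)}^2\,dt\Big)^{1/2}\le\beta.
\end{equation}

{\rm(b)} If $\eta\in\cS$ is smooth and nontrapping with a single arrival, then there is a smooth $\Psi$ satisfying \eqref{eq:Psi} for which the left side of \eqref{eq:small} is finite.
\end{Proposition}

By the Cauchy--Schwarz inequality and Sobolev embedding in $t$, \eqref{eq:small} implies
\begin{equation}\label{eq:decay}
\int_{-3}^\infty\norm{\p_t^jV}_{C^1(\ol B)}\,dt+\sup_{t\ge-3}\,(1+|t|)\norm{\p_t^jV(t)}_{C^1(\ol B)}\le C\beta,\qquad1\le j\le N-1.
\end{equation}

The main point is to apply the energy identity to $U_2-\Psi$ in the region $\{t>\tau_2(x)\}$. Just below this region $U_2$ vanishes. The flux through its boundary therefore involves only the smooth function $\Psi$, and to leading order it equals
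\[
\int\big(\eta_2-|\nabla\tau_2|^2\big)+|\nabla(\tau_2-\tau_1)|^2\,dx .
\]
By \eqref{eq:subsol} both terms are nonnegative, and together they control $\norm{\sqrt{\eta_2}-\sqrt{\eta_1}}_{L^2}^2$. The source in the equation for $U_2-\Psi$ contains $\Psi_{tt}$, which is small, and no derivative of $U_2$. This leads to the following estimate. Here and below,
\[
W=U_2-U_1,\qquad D_T^2=\norm{W}_{H^1(\cO\times(-\infty,T))}^2+\norm{\tau_2-\tau_1}_{L^1(\cO)}.
\]

\begin{Proposition}\label{prop:key}
There are $\beta>0$ and $C>0$, depending only on $n$, with the following property. If $\eta_1$ is as in Proposition \ref{prop:ref}(a), $\eta_2\in\cS$, and $T>\max_{\ol B}\max(\tau_1,\tau_2)$, then
\[
\norm{\sqrt{\eta_2}-\sqrt{\eta_1}}_{L^2(\Omega)}^2\le CD_T^2+C\int_B\big(\eta_2W_t^2+|\nabla W|^2\big)(x,T)\,dx.
\]
\end{Proposition}

Energy identities on characteristic surfaces are a standard tool in this subject \cite{BLM89,Ro02,MPS23}. The comparison of a rough solution with a smooth one is modelled on the relative entropy method for conservation laws \cite{Da79}. The proof of \eqref{eq:subsol} uses the logarithmic transformation familiar from large deviations \cite{EI85}.

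We fix some notation. We write $\rho=\eta_2-\eta_1$ and $B'=\{|x|<3/2\}$, and fix $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ on $B'$. Suppose that $w$ has locally finite energy and $(\eta\p_t^2-\Delta)w=F\in L^2_{\rm loc}$, and put $e=\eta w_t^2+|\nabla w|^2$. Then for Lipschitz weights $\omega(x,t)$ with compact support in $x$,
\begin{equation}\label{eq:energy}
\frac{d}{dt}\int\omega e\,dx=\int\big(\omega_te-2w_t\nabla\omega\cdot\nabla w+2\omega Fw_t\big)\,dx.
\end{equation}
This follows by mollifying in $t$, and it holds for all $\eta\in\cS$.

The paper is organized as follows. In Section \ref{sec:main} we deduce Theorems \ref{thm:main} and \ref{thm:stab} from the three propositions above. Section \ref{sec:rel} introduces the relative energy and proves Proposition \ref{prop:key}. Theorem \ref{thm:large} is proved in Section \ref{sec:large}. Propositions \ref{prop:arrival} and \ref{prop:ref} concern the forward problem and are proved in the Appendix.

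\section{The measurement map. Proof of Theorems \ref{thm:main} and \ref{thm:stab}}\label{sec:main}

Take $\beta$ from Proposition \ref{prop:key}, and then $m$ and $\eps$ from Proposition \ref{prop:ref}(a). Decreasing $\eps$, we may assume that $|\eta_1-1|+|\nabla\eta_1|\le1/4$.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Write $W=(U_2-U_0)-(U_1-U_0)$. By Proposition \ref{prop:arrival}, the last integral in Proposition \ref{prop:key} tends to zero along a sequence $T\to\infty$. Since $D_T\le D_\infty$, the theorem follows.
\end{proof}

For finite observation times we must bound that integral by a small multiple of $\norm{\rho}_{L^2}^2$. This takes two lemmas. Let $\varphi$ be a nonnegative mollifier in $t$ supported in $[0,1]$. The bounds below are independent of $\varphi$.

\begin{Lemma}\label{lem:tail}
If $\eta_2\in\cS_M$ and $\cA_T(\eta_2)=\cA_T(\eta_1)$, then
\[
\norm{\p_t^2(U_2*\varphi)(t)}_{L^\infty(\Omega)}\le C(n,M)\,t^{-1},\qquad4\le t<T.
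\]
\end{Lemma}

\begin{proof}
Let $1\le l\le2n+1$ and $X_j=\p_t^l(U_j*\varphi)$. By \eqref{eq:energy} with $\omega=\chi$,
\[
\int\chi\big(\eta_j|\p_tX_j|^2+|\nabla X_j|^2\big)(x,t)\,dx=-2\int_{-\infty}^t\int_{\cO}\p_tX_j\,\nabla\chi\cdot\nabla X_j .
\]
For $t<T$ the right side is the same for $j=1$ and $j=2$. For $j=1$ and $t\ge4$ the left side is at most $Ct^{-2}$, by \eqref{eq:decay}. Hence the functions $g_i=\p_t^{2i}(U_2*\varphi)(t)$ satisfy
\[
\norm{g_i}_{L^2(B')}\le C(n,M)\,t^{-1}\qquad(1\le i\le n+1).
\]
They also satisfy $\Delta g_i=\eta_2g_{i+1}$. By interior $W^{2,p}$ estimates and Sobolev embedding, $L^p$ bounds for $g_i$ and $g_{i+1}$ on a ball give an $L^q$ bound for $g_i$ on a smaller ball, where $1/q=\max(1/p-1/n,0)$. After at most $n$ steps we obtain the bound for $g_1$ in $L^\infty(\Omega)$.
\end{proof}

\begin{Lemma}\label{lem:obs}
There are $T_0$ and $C$, depending only on $n$, with the following property. Let $X\in C^\infty([t_0,t_0+T_0];H^1(\R^n))$ vanish outside $\Omega$, and suppose that $G=(\eta_1\p_t^2-\Delta)X$ satisfies $\norm{G(t)}_{L^2}\le g$. Then $E(t)=\int\eta_1X_t^2+|\nabla X|^2\,dx$ satisfies $E(t_0)\le Cg^2$.
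\end{Lemma}

\begin{proof}
The equation gives $X(t)\in H^2$. Let $\mathcal MX=x\cdot\nabla X+\frac{n-1}2X$ and $I(t)=\int\eta_1X_t\,\mathcal MX\,dx$. The Poincar\'e inequality gives $|I|\le CE$, and integration by parts gives
\[
I'=\int G\,\mathcal MX-\frac12\int\big((\eta_1+x\cdot\nabla\eta_1)X_t^2+|\nabla X|^2\big)\le CgE^{1/2}-cE.
\]
We also have $|E(t)^{1/2}-E(t_0)^{1/2}|\le C_1T_0g$. Suppose that $E(t_0)^{1/2}>2C_1T_0g$. Then $E(t)$ lies between $E(t_0)/4$ and $9E(t_0)/4$, and integrating the bound for $I'$ yields $T_0E(t_0)\le C_2E(t_0)$ with $C_2=C_2(n)$. This is impossible if $T_0>C_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:arrival}, $\tau_1$ and $\tau_2$ are bounded on $\ol B$ in terms of $M$. Let $T_1>10$ exceed this bound, put $T=T_1+T_0+1$, and assume that $\cA_T(\eta_2)=\cA_T(\eta_1)$. Then $W=0$ outside $\Omega$ for $t<T$. Since $\tau_j\le10$ on $\cO$, we also have $\tau_1=\tau_2$ there. Thus $D_{T_1}=0$.

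The function $X=W*\varphi$ solves
\[
(\eta_1\p_t^2-\Delta)X=-\rho\,\p_t^2(U_2*\varphi).
\]
Apply Lemmas \ref{lem:tail} and \ref{lem:obs} with $t_0=T_1$, and let $\varphi$ tend to the delta function. Together with Proposition \ref{prop:key}, this gives
\[
\norm{\rho}_{L^2}^2\le C(n,M)\int_B|\nabla_{x,t}W(x,T_1)|^2\,dx\le C'(n,M)\,T_1^{-2}\norm{\rho}_{L^2}^2 .
\]
If $T_1$ is large enough, depending on $n$ and $M$, then $\rho=0$.
\end{proof}

\section{The relative energy}\label{sec:rel}

\subsection{The energy identity}

In this subsection $\eta_1$ is as in either part of Proposition \ref{prop:ref}, $\Psi$ is the corresponding function, and $\eta_2\in\cS$. For $x\in B$ and $t\ge-3$ set
\begin{gather*}
h=\tau_2-\tau_1,\qquad d=\eta_2-|\nabla\tau_2|^2\ge0,\qquad Q=\int\chi\big(d+|\nabla h|^2\big)\,dx,\\
\psi(x)=\Psi(x,\tau_2(x)),\qquad b(x)=\Psi_t(x,\tau_2(x)),\\
v(x,t)=U_2(x,t)-\Psi\big(x,\max(t,\tau_2)\big),\qquad
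r(x,t)=\big[(\eta_1\p_t^2-\Delta)\Psi\big]\big(x,\max(t,\tau_2)\big).
\end{gather*}
Thus $v=U_2-\Psi$ for $t>\tau_2$, while $v=-\psi$ and $v_t=0$ for $t<\tau_2$. Since $|\nabla\tau_1|^2=\eta_1$, we have
\[
|\sqrt{\eta_2}-\sqrt{\eta_1}|\le\big(\sqrt{\eta_2}-|\nabla\tau_2|\big)+|\nabla h|\le\sqrt d+|\nabla h|,
\]
and therefore
\begin{equation}\label{eq:coercive}
\norm{\sqrt{\eta_2}-\sqrt{\eta_1}}_{L^2(\Omega)}^2\le2Q.
\end{equation}

Define the \emph{relative energy}
\[
\cE(t)=\int\chi\big(\eta_2v_t^2+|\nabla v|^2+1_{\{\tau_2>t\}}\,d\,b^2\big)\,dx.
\]
Throughout we omit the countably many times $t$ for which $\{x\in B:\tau_2(x)=t\}$ has positive measure. At the initial time,
\begin{equation}\label{eq:initial}
\cE(-3)=\int\chi\big(d\,b^2+|\nabla\psi|^2\big)\,dx.
\end{equation}
For $T>\max_{\ol B}\max(\tau_1,\tau_2)$ we have $\cE(T)=\int\chi(\eta_2W_t^2+|\nabla W|^2)(x,T)\,dx$.

\begin{Lemma}\label{lem:identity}
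For $-3\le t\le T$,
\begin{equation}\label{eq:identity}
\cE(t)=\cE(T)+2\int_t^T\!\!\int_B\big(\rho\,\Psi_{tt}+\chi r+\nabla\chi\cdot\nabla v\big)v_t .
\end{equation}
\end{Lemma}

\begin{proof}
The function $w=U_2-\Psi$ solves
\[
(\eta_2\p_t^2-\Delta)w=-\rho\Psi_{tt}-(\eta_1\p_t^2-\Delta)\Psi\quad\text{in }B\times(-3,\infty).
\]
Let $\vartheta$ be smooth and nondecreasing, with $\vartheta=0$ on $(-\infty,-1]$ and $\vartheta=1$ on $[0,\infty)$. Use \eqref{eq:energy} with $\omega=\chi(x)\vartheta((t-\tau_2(x))/s)$, where $0<s<1$. This weight vanishes at $t=-3$. The terms in which a derivative falls on $\vartheta$ add up to
\[
s^{-1}\chi\vartheta'\,\big(e+2w_t\nabla\tau_2\cdot\nabla w\big)=s^{-1}\chi\vartheta'\,\big(d\,w_t^2+|\nabla w+w_t\nabla\tau_2|^2\big).
\]
This expression is supported in $\{\tau_2-s\le t\le\tau_2\}$, where $U_2=0$ and $w=-\Psi$. Integrating in time and letting $s\to0$, we obtain
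\[
\int_{\{\tau_2<t\}}\chi e\,dx=\int_{\{\tau_2<t\}}\chi\big(d\,b^2+|\nabla\psi|^2\big)\,dx-2\int_{-3}^t\int_B\big(\rho\Psi_{tt}+\chi r+\nabla\chi\cdot\nabla v\big)v_t .
\]
Now add $\int_{\{\tau_2>t\}}\chi(d\,b^2+|\nabla\psi|^2)\,dx$ to both sides. The left side becomes $\cE(t)$, and the first term on the right becomes $\cE(-3)$. Subtracting the same identity at time $T$ gives \eqref{eq:identity}.
\end{proof}

We also need some pointwise bounds. In case (a) of Proposition \ref{prop:ref}, the constants below depend only on $n$. In case (b), they depend on $\eta_1$ and we set $\beta=1$.

\begin{Lemma}\label{lem:point}
We have $r=0$ for $t\ge\max_{\ol B}\tau_1$, and
\begin{equation}\label{eq:point}
|r|+|r_t|+|\nabla\psi-b\nabla h|\le C\beta|h|,\qquad|v-W|\le C|h|.
\end{equation}
\end{Lemma}

\begin{proof}
The function $(\eta_1\p_t^2-\Delta)\Psi=(\eta_1\p_t^2-\Delta)V$ vanishes for $t\ge\tau_1$. For $-3\le t\le\tau_1$ its second time derivative is bounded by $C\beta$. If $\max(t,\tau_2)<\tau_1$, then $\tau_1-\max(t,\tau_2)\le\min(|h|,C)$. Taylor's formula gives the claims about $r$.

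Let $Z=\nabla+(\nabla\tau_1)\p_t$. Then $\nabla\psi-b\nabla h=(Z\Psi)(x,\tau_2(x))$. The vector field $Z$ is tangent to $\{t=\tau_1\}$, so $Z\Psi=0$ on that surface. Moreover, $|\p_tZ\Psi|=|ZV_t|\le C\beta$ by \eqref{eq:decay}. This gives the bound for $\nabla\psi-b\nabla h$.

Finally, \eqref{eq:Psi} shows that $v-W=\Psi(x,\max(t,\tau_1))-\Psi(x,\max(t,\tau_2))$, and $\Psi_t$ is bounded.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

All constants in this proof depend only on $n$. In particular, we use no upper or lower bound for $\eta_2$ in $\Omega$. Write $D=D_T$ and $S=\sup_{-3\le t\le T}\cE(t)$, which is finite.

\emph{Step 1. Lower order norms.} Since $|h|\le20$ on $\cO$, we have $\norm{h}_{L^2(\cO)}\le CD$. Also $\norm{W(t)}_{L^2(\cO)}\le CD$ for $t\le T$, so \eqref{eq:point} gives $\norm{v(t)}_{L^2(\cO)}\le CD$. The Poincar\'e inequality
\[
\norm{g}_{L^2(B)}\le C\big(\norm{\nabla g}_{L^2(B')}+\norm{g}_{L^2(\cO)}\big)
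\]
then yields
\begin{equation}\label{eq:poincare}
\norm{h}_{L^2(B)}\le C(Q^{1/2}+D),\qquad\sup_{-3\le t\le T}\norm{v(t)}_{L^2(B)}\le C(S^{1/2}+D).
\end{equation}

\emph{Step 2. The initial energy controls $Q$.} If $\beta$ is small, then $b\ge1/2$ by \eqref{eq:decay}. From \eqref{eq:initial}, \eqref{eq:point} and \eqref{eq:poincare} we get
\[
Q\le C\cE(-3)+C\beta^2\norm{h}_{L^2(B)}^2\le CS+C\beta^2(Q+D^2).
\]
For small $\beta$ it follows that
\begin{equation}\label{eq:QS}
Q\le C(S+D^2).
\end{equation}

\emph{Step 3. The terms in \eqref{eq:identity}.} Let $q=\sqrt{\eta_2}-\sqrt{\eta_1}$. The positive and negative parts of $\rho$ satisfy
\[
\rho_+\le2|q|\sqrt{\eta_2},\qquad\rho_-\le2|q|\sqrt{\eta_1}\le C|q|.
\]
For $\rho_+$ we use the kinetic part of $\cE$. By \eqref{eq:decay} and \eqref{eq:coercive},
\[
\Big|\iint\rho_+\Psi_{tt}v_t\Big|\le2\norm{q}_{L^2}S^{1/2}\int\norm{\Psi_{tt}}_{L^\infty(B)}\,dt\le C\beta Q^{1/2}S^{1/2}.
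\]
Where $\eta_2$ is small, the energy does not control $v_t$. For $\rho_-$ we therefore integrate by parts in $t$ and use \eqref{eq:poincare}:
\begin{align*}
\Big|\iint\rho_-\Psi_{tt}v_t\Big|&\le\norm{\rho_-}_{L^2}\sup_t\norm{v(t)}_{L^2(B)}\Big(2\sup|\Psi_{tt}|+\int\norm{\Psi_{ttt}}_{L^\infty(B)}\,dt\Big)\\
&\le C\beta Q^{1/2}(S^{1/2}+D).
\end{align*}
We treat $r$ in the same way. It vanishes for $t\ge3$, so Lemma \ref{lem:point} gives
\begin{equation}\label{eq:rterm}
\Big|\iint\chi r\,v_t\Big|\le C\beta\norm{h}_{L^2(B)}\sup_t\norm{v(t)}_{L^2(B)},
\end{equation}
which is at most $C\beta(Q^{1/2}+D)(S^{1/2}+D)$.

The last term in \eqref{eq:identity} is supported in $\{x\in\cO,\ t>\tau_2\}$. On this set $v=W$ for $t>\tau_1$, and $v=W-\Psi$ for $t<\tau_1$. The set $\{x\in\cO,\ \tau_2<t<\tau_1\}$ has measure at most $\norm{h}_{L^1(\cO)}$, and $\nabla_{x,t}\Psi$ is bounded on it. Hence this term is at most $CD^2$.

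\emph{Step 4. Conclusion.} Take the supremum over $t$ in \eqref{eq:identity}, and use Step 3 and \eqref{eq:QS}. This gives
\[
S\le\cE(T)+C\beta S+CD^2.
\]
For small $\beta$ we obtain $S\le C(\cE(T)+D^2)$. The proposition now follows from \eqref{eq:QS} and \eqref{eq:coercive}.\qed

\section{Sound speeds of arbitrary size. Proof of Theorem \ref{thm:large}}\label{sec:large}

In this section constants depend on $\eta_1$ and $M$. We use the notation of Section \ref{sec:rel}. The data agree, so $W$, $h$, $d$ and $v$ vanish over $\cO$. In particular, $h$ and $v(t)$ belong to $H_0^1(\Omega)$. The functions $d$ and $\nabla h$ are bounded by \eqref{eq:subsol}. In view of \eqref{eq:coercive}, it is enough to show that $Q\le C\norm{\rho}_{H^{-1}}^2$.

\emph{Step 1. The relative energy.} The last term in \eqref{eq:identity} vanishes. In the first term we integrate by parts in $t$, and pair $\rho\in H^{-1}$ with $\Psi_{tt}v$ and $\Psi_{ttt}v$. By \eqref{eq:decay}, \eqref{eq:rterm} and the Poincar\'e inequality,
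\[
S\le\cE(T)+C\big(\norm{\rho}_{H^{-1}}+\norm{h}_{L^2}\big)S^{1/2},
\]
where $C$ is independent of $T$. By Proposition \ref{prop:arrival}, $\cE(T)\to0$ along a sequence $T\to\infty$. Therefore $\cE(-3)\le C(\norm{\rho}_{H^{-1}}^2+\norm{h}_{L^2}^2)$.

Let $a>0$ be the amplitude of $U_1$. Then $|b-a|\le C|h|$. Using \eqref{eq:point} and the boundedness of $d$ and $\nabla h$, we get
\[
a^2\big(d+|\nabla h|^2\big)\le C\big(d\,b^2+|\nabla\psi|^2+h^2\big).
\]
Hence \eqref{eq:initial} gives
\begin{equation}\label{eq:Q1}
Q\le C\big(\norm{\rho}_{H^{-1}}^2+\norm{h}_{L^2}^2\big).
\end{equation}

\emph{Step 2. The travel times.} Substituting $U_1=\Psi1_{\{t>\tau_1\}}$ into the wave equation gives the eikonal and transport equations
\[
|\nabla\tau_1|^2=\eta_1,\qquad\divr(a^2\nabla\tau_1)=0.
\]
By the definitions of $d$ and $h$,
\begin{equation}\label{eq:rho}
\rho=d+|\nabla h|^2+2\nabla\tau_1\cdot\nabla h.
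\end{equation}
Multiply \eqref{eq:rho} by $a^2$ and integrate over $\Omega$. The last term drops out by the transport equation, so
\begin{equation}\label{eq:Q2}
Q\le C\int a^2\big(d+|\nabla h|^2\big)=C\int a^2\rho\le C\norm{\rho}_{H^{-1}}.
\end{equation}
This is a version of the convexity argument used for boundary rigidity within a conformal class; see \cite{Cr91}.

Next multiply \eqref{eq:rho} by $a^2\tau_1h$. Since $\int\tau_1a^2\nabla\tau_1\cdot\nabla(h^2)=-\int a^2\eta_1h^2$, we obtain
\[
\int a^2\eta_1h^2=\int a^2\tau_1h\big(d+|\nabla h|^2-\rho\big)\le C\norm{h}_{L^\infty}Q+C\norm{\rho}_{H^{-1}}Q^{1/2}.
\]
The function $h$ has a bounded Lipschitz constant and compact support, so $\norm{h}_{L^\infty}^{n+2}\le C\norm{h}_{L^2}^2\le CQ$. Inserting these bounds in \eqref{eq:Q1} gives
\[
Q\le C\norm{\rho}_{H^{-1}}^2+CQ^{1+1/(n+2)}.
\]
If $Q\le c_0$ with $c_0$ small, we can absorb the last term. If $Q\ge c_0$, then $Q\le Q^2/c_0\le C\norm{\rho}_{H^{-1}}^2$ by \eqref{eq:Q2}. This proves \eqref{eq:large}.

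\emph{Step 3. The consequences.} The restriction $H^1(\R^n)\to L^2(\Omega)$ is compact, and polynomials are dense in $L^2(\Omega)$. So under condition (i) we have $\norm{\rho}_{H^{-1}}\le\delta_K\norm{\rho}_{L^2}$, where $\delta_K\to0$ as $K\to\infty$.

For (ii), choose $p>2$ with $H^1\subset L^p$. H\"older's inequality gives $\norm{\rho}_{H^{-1}}\le Cc^{1/2-1/p}\norm{\rho}_{L^2}$. In either case \eqref{eq:large} forces $\rho=0$ when $K$ is large or $c$ is small.\qed

\appendix

\section{The forward problem}

Let $Y=U-U_0$. It vanishes for $t<-1$, and by finite speed of propagation it has compact support in $x$ at each time. For $t>1$ we have $\p_t^2U_0=0$ in $\Omega$, so $Y$ solves the homogeneous equation and has constant energy. In particular, $\norm{Y(t)}_{H^1(\R^n)}\le C(2+t)$ for $t\ge-1$.

\subsection*{Proof of Proposition \ref{prop:arrival}}

Let $\eta\in\cS_M$. The bound $\tau\ge\min(z,-1)$ follows from $U=U_0+Y$. For $\kappa\ge1$ put
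\[
u_\kappa=\kappa^2\int e^{-\kappa t}U\,dt=e^{-\kappa z}+y_\kappa .
\]
Then $\Delta u_\kappa=\kappa^2\eta u_\kappa$ and $\norm{y_\kappa}_{H^1(\R^n)}\le C\kappa^2e^{\kappa}$.

We first show that $u_\kappa>0$. On $\{u_\kappa<0\}$ we have $e^{-\kappa z}\le|y_\kappa|$, so the negative part of $u_\kappa$ lies in $H^1(\R^n)$. Testing the equation with it shows that it vanishes. Since $u_\kappa\not\equiv0$, Harnack's inequality gives $u_\kappa>0$.

Harnack's inequality and the interior gradient estimate on balls of radius $1/\kappa$ also give $|\nabla u_\kappa|\le C_M\kappa u_\kappa$. Thus the functions $\phi_\kappa=-\kappa^{-1}\log u_\kappa$ are uniformly Lipschitz. They satisfy
\[
|\nabla\phi_\kappa|^2-\kappa^{-1}\Delta\phi_\kappa=\eta.
\]
On $\{z<-1\}$ we have $e^{\kappa z}y_\kappa\to0$ in $L^2_{\rm loc}$. So along a sequence $\kappa\to\infty$, the $\phi_\kappa$ converge locally uniformly to a Lipschitz function $\phi$ with $\phi=z$ for $z\le-1$. Testing the last equation with nonnegative test functions and using weak lower semicontinuity, we get $|\nabla\phi|^2\le\eta$ a.e.

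It remains to identify $\phi$ with $\tau$. If $t_0<\tau(x_0)$, then $U=0$ on $\mathcal N\times(-\infty,t_0]$ for some neighbourhood $\mathcal N$ of $x_0$. Hence $\norm{u_\kappa}_{L^2(\mathcal N)}\le C\kappa^2e^{-\kappa t_0}$, which forces $\phi(x_0)\ge t_0$. Thus $\tau\le\phi$.

Conversely, let $\phi_L=\min(\phi,L-M^{-1/2}|x|)$, so that $|\nabla\phi_L|^2\le\eta$. Apply \eqref{eq:energy} to $U$ with $\omega=(\phi_L-t)_+$. On $\{\omega>0\}$ the integrand on the right is $-(e+2U_t\nabla\phi_L\cdot\nabla U)\le0$. For $t<-1$ we have $\omega e=0$, because $e\ne0$ only where $z\le t$, and there $\phi_L\le z$. Hence $\omega e=0$ for all $t$. Letting $L\to\infty$, we find that $U=0$ for $t<\phi(x)$. Thus $\tau=\phi$.

Finally, the operator $-\eta^{-1}\Delta$ on $L^2(\eta\,dx)$ has no eigenvalues. Indeed, zero is not an eigenvalue. An eigenfunction with positive eigenvalue has compact support by Rellich's theorem, and then vanishes by unique continuation for bounded potentials. By the RAGE theorem \cite[Theorem XI.115]{ReSi79}, the local energy of every finite energy solution therefore tends to zero in time average. Applying this to $Y$ for $t>1$ proves the last claim.\qed

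\subsection*{Proof of Proposition \ref{prop:ref}}

We first prove (a). Let $f=\eta-1$. Below, $\ell$ is a large integer depending only on $n$, which may decrease from line to line. All the estimates hold if $m=m(n)$ is large enough.

\emph{Step 1. Bounded times.} For small $\eps$, the rays issued from $\{z=-1\}$ in the direction $e_n$ foliate the slab $\{-1\le z\le20\}$, since the ray map is a small $C^1$ perturbation of the free one. We can therefore solve
\[
|\nabla\tau|^2=\eta,\qquad2\nabla\tau\cdot\nabla a_j+(\Delta\tau)a_j=\Delta a_{j-1}\quad(0\le j\le J,\ a_{-1}=0)
\]
in $\{z\le20\}$, with $\tau=z$, $a_0=1$ and $a_j=0$ for $j\ge1$ when $z\le-1$. The functions $\tau-z$, $a_0-1$ and $a_j$ with $j\ge1$ vanish for large $|y|$, and they are $O(\eps)$ in $C^\ell$. For $t\le15$ we have the progressing wave expansion
\[
U=\sum_{j=0}^Ja_j\frac{(t-\tau)_+^{j+1}}{(j+1)!}+R_J,\qquad(\eta\p_t^2-\Delta)R_J=(\Delta a_J)\frac{(t-\tau)_+^{J+1}}{(J+1)!},
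\]
with $R_J=0$ for $t<-1$. If $J$ is large, energy estimates show that $R_J$ is $O(\eps)$ in $C^\ell$ and vanishes for $t<\tau$. Since $a_0>0$, the function $\tau$ is the first arrival time on $\ol B$.

Define $\Psi$ for $t\le15$ by replacing $(t-\tau)_+$ with $t-\tau$ in the sum, and let $\Psi=U$ for $t\ge3$. Then \eqref{eq:Psi} holds, and $V=O(\eps)$ in $C^\ell(\ol B\times[-3,15])$. On $\ol B\times[3,\infty)$ we have $V=Y$.

\emph{Step 2. Removing the front.} Let $\Box=\p_t^2-\Delta$, so that $\Box Y=-fU_{tt}$. Choose a smooth $\zeta(t)$ with $\zeta=1$ for $t\le4$ and $\zeta=0$ for $t\ge5$. Write $Y=Y_0+Y_1$, where $Y_0$ and $Y_1$ vanish for $t<-1$ and
\[
\Box Y_0=-\zeta fU_{tt},\qquad\Box Y_1=-(1-\zeta)fY_{tt}.
\]
By Step 1 and energy estimates, $Y_1$ is $O(\eps)$ in $C^\ell(\ol B\times[3,15])$. Hence so is $Y_0$.

The source $\zeta fU_{tt}$ is a measure of mass $O(\eps)$ supported in $\ol\Omega\times[-1,5]$. Inside the light cone, the fundamental solution of $\Box$ equals $c_n(t^2-|x|^2)^{-(n-1)/2}$, with $c_n=0$ for odd $n$. It follows that
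\begin{equation}\label{eq:Y0}
|\p_x^\alpha\p_t^jY_0|\le C\eps\,t^{-1-j}\quad\text{on }\ol B\times[3,\infty),\qquad|\alpha|+j\le\ell.
\end{equation}
So $Y_0$ contributes $O(\eps)$ to the integrals in \eqref{eq:small} over $t\ge3$.

The other part solves
\[
(\eta\p_t^2-\Delta)Y_1=G:=f\,(\zeta Y_{tt}-\p_t^2Y_0).
\]
Here $G$ is supported in $\ol\Omega\times[4,\infty)$, and its derivatives of order at most $\ell$ are $O(\eps t^{-3})$. Thus $\hat G(k)=\int e^{ikt}G\,dt$ satisfies
\begin{equation}\label{eq:Ghat}
\norm{\hat G(k)}_{H^\ell}+\norm{\p_k\hat G(k)}_{H^\ell}\le C\eps(1+|k|)^{-\ell},\qquad k\in\R.
\end{equation}

\emph{Step 3. The resolvent.} Consider the outgoing resolvent $R(k)=(-\Delta-k^2\eta)^{-1}$ as an operator from $L^2(\Omega)$ to $L^2(\{|x|<3\})$, and let $R_0(k)$ be the free one. Then
\begin{equation}\label{eq:res}
R=R_0(I-k^2fR_0)^{-1},\qquad(I-k^2fR_0)^{-1}=I+k^2fR.
\end{equation}
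For $0<|k|\le1$ with $\operatorname{Im}k\ge0$, the explicit kernel gives $\norm{R_0}\le C(1+|\log|k||)$ and $\norm{\p_kR_0}\le C|k|^{-1}$. By a Neumann series, $R$ obeys the same bounds.

For real $|k|\ge1$ we use the Morawetz identity \cite{ML68}; see also \cite{GPS19}. Let $u=R(k)g$ and $\mathcal Mu=x\cdot\nabla u-ik\max(|x|,3)u+\frac{n-1}2u$. Integrating by parts and using the radiation condition, we get
\begin{align*}
2\operatorname{Re}\int g\,\ol{\mathcal Mu}={}&\int_{|x|<3}|\nabla u|^2+k^2(\eta+x\cdot\nabla\eta)|u|^2\\
&+\int_{|x|>3}|\nabla u|^2-|\p_{|x|}u|^2+|\p_{|x|}u-iku|^2 .
\end{align*}
The last integral is nonnegative, and $\eta+x\cdot\nabla\eta\ge1/2$ for small $\eps$. Hence $\norm{R(k)}\le C|k|^{-1}$. Differentiating \eqref{eq:res} then gives a polynomial bound for $\p_kR(k)$ when $|k|\ge1$.

We have $\hat Y_1=R(k)\hat G$ for $\operatorname{Im}k>0$. By the limiting absorption principle and the logarithmic bound near $k=0$, this also holds on the real axis. Combine the bounds for $R$ and $\p_kR$ with \eqref{eq:Ghat} and interior elliptic regularity. We find that for $1\le j\le N$, the function $k^j\hat Y_1$ has norm $O(\eps)$ in $H^1(\R_k;H^{n+2}(B))$. The factor $k^j$ takes care of the singularity at $k=0$. Plancherel's theorem and Sobolev embedding now give
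\[
\int(1+t^2)\norm{\p_t^jY_1}_{C^1(\ol B)}^2\,dt\le C\eps^2 .
\]
Together with Step 1 and \eqref{eq:Y0}, this proves (a).

For (b), let $\Psi$ be any smooth extension of $U$ from $\{t\ge\tau\}$. It vanishes on $\{t=\tau\}$ because $U\in H^1_{\rm loc}$. Step 2 applies after translating the times $3,4,5,15$ beyond $\max_{\ol B}\tau$, with $O(\eps)$ replaced by $O(1)$. In Step 3, the Neumann series converges for $|k|\le k_0$ if $k_0$ is small. For real $|k|\ge k_0$ we use the resolvent estimate $\norm{R(k)}\le C|k|^{-1}$, which holds for every smooth nontrapping speed \cite{Va75,Bu02}. The rest of the argument is unchanged.\qed

\end{document}
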